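\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Target}{\textsc{Target}}
\newcommand{\E}{\mathbb{E}}

\title{Procurement as a Bidding Game: Deterministic Budget-Feasible Mechanisms for Subadditive Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer with budget $B$ hires sellers whose costs are private. Anari, Goel and Nikzad gave a deterministic mechanism with the optimal ratio $1-1/e$ for additive utilities in large markets. We study deterministic mechanisms for all monotone subadditive utilities. Our tool is a sequence of adaptive posted prices taken from a two-player bidding game.

We show that in a market of any size, a buyer who knows the value of the optimum can deterministically obtain half of it. This is optimal, even among randomized mechanisms and even for additive utilities. When the optimum is unknown and the market is large, we give a deterministic mechanism with ratio $1/3$. With budget $2B$ its ratio becomes $1/2$, and no deterministic mechanism does better with any constant multiple of $B$. Within budget $B$, a single random number gives the optimal ratio $1/2$ with probability tending to one. We do not settle whether $1/2$ can be reached deterministically within budget $B$. Our mechanisms take exponential time.
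\end{abstract}

\section{Introduction}

A requester on a crowdsourcing platform has a fixed budget and does not know what the workers are willing to work for. Singer \cite{Singer} formalized her problem as the design of a truthful mechanism whose payments fit in the budget. Anari, Goel and Nikzad \cite{AGN} observed that such markets are large, and used this to find the optimal mechanism for additive utilities. Their mechanism is deterministic, so its guarantee holds on every run.

Workers' contributions rarely add up, and the broadest standard model without complements is that of subadditive utilities. The difficulty with this class is fragility: losing a few workers can destroy half the value of a team, and we cannot tell in advance which ones will refuse our offers. A standard remedy is to randomize the prices. Indeed, a single fixed price vector can be almost useless, even for a team that is known to be affordable \cite{NPS25}.

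We ask {\em which part of the problem really needs randomness.} Our answer is that setting the prices needs none. If each offer may depend on the answers to earlier offers, then pricing a team is a bidding game between the buyer and the sellers' total cost, and a strategy-stealing argument wins half of the team's value. The only remaining obstacle is that the sellers can influence the buyer's estimate of the optimum. In a large market we overcome this obstacle deterministically, at the price of a factor two in the budget.

\subsection{The Model}

There is a set $N$ of $n$ sellers. Seller $i$ has one indivisible item and a private cost $c_i\ge0$, and we write $c(A)=\sum_{i\in A}c_i$. The buyer has a budget $B>0$ and a known utility function $U:2^N\to\mathbb{R}_+$. We assume that $U(\emptyset)=0$, that $U$ is monotone, and that it is {\em subadditive}: $U(A\cup A')\le U(A)+U(A')$. The benchmark is
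\[
\OPT(c)=\max\{U(A): c(A)\le B\}.
\]

A mechanism collects bids, and outputs a set $W$ of winners and nonnegative payments. It should have three properties.
\begin{enumerate}
\item {\em Truthfulness.} Bidding the true cost is a dominant strategy.
\item {\em Individual rationality.} Each winner is paid at least her bid.
\item {\em Budget feasibility.} The payments total at most $B$ on every input.
\end{enumerate}
A randomized mechanism is a distribution over deterministic mechanisms with these properties. We place no limit on running time.

An allocation rule is {\em monotone} if a winner who lowers her bid remains a winner. The {\em threshold} $t_i=t_i(c_{-i})$ is the supremum of the bids with which $i$ wins. We use the following standard fact \cite{Myerson}.

\begin{fact}\label{fact}
If a rule is monotone and has finite thresholds, then paying $t_i$ to each winner $i$ and nothing to the losers is truthful and individually rational. Conversely, a deterministic, truthful, individually rational mechanism pays each winner $i$ at least $t_i$.
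\end{fact}

All our mechanisms pay thresholds, so we describe only their allocation rules.

\subsubsection{The Large Market Assumption}

Let $u=\max_{i\in N}U(\{i\})$, which we assume is positive, and let $\theta=u/\OPT$. The market is {\em large} when $\theta\to0$. This is the assumption that \cite{AGN} use for submodular utilities. Our mechanisms do not need to know $\theta$, and their incentive and budget guarantees hold for every $\theta$.

\subsection{Our Results}

\begin{enumerate}
\item Given any number $T$, a deterministic mechanism obtains at least $T/2$ whenever $\OPT\ge T$ (Theorem~\ref{thm:target}). This needs no large market assumption. It matches the upper bound of $1/2$ that Amanatidis et al.\ \cite{Pred} proved for randomized mechanisms with a correct prediction of the optimum and additive utilities.

\item With no information about the optimum, a deterministic mechanism obtains at least $(\OPT-2u)/3$. A variant that may spend $2B$ obtains at least $(\OPT-u)/2$ (Theorem~\ref{thm:det}). In large markets the variant is optimal among deterministic mechanisms that may spend any constant multiple of $B$ (Theorem~\ref{thm:lbdet}).

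\item A mechanism that draws one random number and stays within $B$ obtains $(1-2\sqrt\theta)\OPT/2$ with probability at least $1-\sqrt{2\theta}$ (Theorem~\ref{thm:rand}). The constant $1/2$ cannot be improved, even in expectation (Theorem~\ref{thm:lbrand}).
\end{enumerate}

Without a prediction, no deterministic mechanism beats $1/(1+\sqrt2)$ even for additive utilities \cite{CGL}. By the first result, this loss beyond $1/2$ comes entirely from not knowing the value of the optimum.

\subsection{Related Work}

For additive utilities, the optimal randomized ratio is $1/2$, and a deterministic ratio of $1/3$ is known \cite{CGL,GJLZ}. For monotone submodular utilities, see \cite{AGN,HanLu,ABL}.

Subadditive utilities were first treated by Dobzinski, Papadimitriou and Singer \cite{DPS}, who lost polylogarithmic factors. Bei, Chen, Gravin and Lu \cite{BCGL} proved by a minimax argument that a randomized mechanism with a constant ratio exists. Balkanski et al.\ \cite{BGGST} gave a deterministic clock auction that loses $O(\log n/\log\log n)$. Neogi, Pashkovich and Swamy \cite{NPS25} gave an efficient randomized mechanism that loses $O(\log\log n)$.

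The closest work is by Anagnostides et al.\ \cite{ABL}. They give the best earlier constants, and an efficient constant-factor mechanism that uses demand queries. As we recall them, their ratios for subadditive utilities are $1/(2e+1)$ in general and $1/(2e)$, deterministically, in large markets. None of our proofs depends on these figures.

Several of our ingredients come from elsewhere.
\begin{itemize}
\item Selecting a set that its own members cannot manipulate, and then posting prices inside it, follows \cite{BCGL}.
\item Recursion (\ref{eq:share}) is the threshold recursion for the ``poorman'' bidding games of Lazarus et al.\ \cite{LLPSU}. Sequential bidding has also been used to allocate goods \cite{KMT,BEF}.
\item Playing a bidder against a copy of herself to win half of a subadditive value is familiar from simultaneous auctions \cite{FFGL}, and appears in recent work on maximin shares \cite{LiSun}. The resulting strategies there are randomized.
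\item Computing a seller's terms without her own bid is the device of \cite{AGN}. The random grid in Section~\ref{sec:rand} is a consensus estimate in the sense of Goldberg and Hartline \cite{GH}.
\item The cost distribution in Lemma~\ref{lem:hard} is a rescaled and reparametrized form of the hard distribution of \cite{AGN}.
\end{itemize}
What we add is the use of the bidding recursion as a price rule, its analysis for subadditive utilities, and the deterministic treatment of an unknown optimum.

\subsection{Roadmap}

Section~\ref{sec:approach} defines the price rule and gives an example. Section~\ref{sec:target} proves the key lemma and handles a known target. Sections~\ref{sec:det} and~\ref{sec:rand} remove the target, first deterministically and then with one random number. Section~\ref{sec:lb} contains the impossibility results.

\section{Our Approach}\label{sec:approach}

Fix a set $S=\{s_1,\dots,s_r\}$ of sellers, listed in any order. Call some subsets of $S$ {\em good} and the others {\em bad}, so that every superset of a good set is good. We make one offer to each seller in turn, and we want those who accept to form a good set.

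An acceptance uses up some of our budget. A refusal shows that the seller's cost exceeds our offer, so it uses up some of the total cost $c(S)$. We therefore view the sellers as one opponent with a budget of its own, who bids against us for each item.

\subsection{A Notion of Share}

A {\em position} is a pair $(t,A)$, where $t$ sellers have answered and $A\subseteq\{s_1,\dots,s_t\}$ is the set that accepted. Its {\em share} $\sigma(t,A)$ is the fraction of the two players' combined money that we need in order to reach a good set.

Formally, let $\sigma(r,A)=0$ if $A$ is good and $\sigma(r,A)=1$ if $A$ is bad. For $t<r$, write
\[
\sigma^-=\sigma(t+1,A),\qquad \sigma^+=\sigma(t+1,A\cup\{s_{t+1}\}),\qquad \Delta=\sigma^--\sigma^+,
\]
and define
\begin{equation}\label{eq:share}
\sigma(t,A)=\frac{\sigma^-}{1+\Delta}.
\end{equation}
Let $\sigma_0=\sigma(0,\emptyset)$.

\begin{lemma}\label{lem:mono}
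The shares are well defined and lie in $[0,1]$. At every position with $t<r$, we have $\Delta\ge0$.
\end{lemma}
\begin{proof}
We prove by backward induction on $t$ that $\sigma(t,A)$ lies in $[0,1]$ and is nonincreasing in $A$. This holds for $t=r$. If it holds for $t+1$, then $0\le\sigma^+\le\sigma^-\le1$ at every position $(t,A)$, so $\Delta\ge0$.

The function $\varphi(x,y)=x/(1+x-y)$ maps $\{0\le y\le x\le1\}$ into $[0,1]$, and it is nondecreasing in each variable. Enlarging $A$ replaces $(x,y)=(\sigma^-,\sigma^+)$ by a pair $(x',y')$ with $x'\le x$ and $y'\le y$. Then $\varphi(x',y')\le\varphi(x,y')\le\varphi(x,y)$, which completes the induction.
\end{proof}

\subsection{Price Rule}\label{sec:price}

The rule keeps a number $M$, which starts at some $M_0>0$ and represents the combined money. At position $(t,A)$ it offers seller $s_{t+1}$ the price
\[
p=\frac{\Delta}{1+\Delta}\,M.
\]
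Whatever her answer, it then replaces $M$ by $M'=M-p=M/(1+\Delta)$.

\begin{lemma}\label{lem:account}
For every sequence of answers, the accepted prices total at most $\sigma_0M_0$. If the final set is bad, the refused prices total exactly $(1-\sigma_0)M_0$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the share of the current position. By (\ref{eq:share}),
\[
\sigma M=\sigma^-M'=\sigma^+M'+\Delta M'=\sigma^+M'+p.
\]
So $\sigma M$ drops by $p$ on an acceptance and is unchanged on a refusal. It is never negative, which gives the first claim.

Since $M$ always drops by $p$, the quantity $(1-\sigma)M$ drops by $p$ on a refusal and is unchanged on an acceptance. It ends at zero if the final set is bad, which gives the second claim.
\end{proof}

\subsection{Example}

Take four sellers with additive utilities $1,1,1,2$, and call a set good if it has at least half of the total utility. The recursion gives $\sigma_0=1/2$. Let $M_0=2$.

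The first two sellers are each offered $1/4$. If exactly one of them accepts, the third seller no longer matters and is offered $0$, and the fourth is offered $3/4$. Otherwise the third is offered $1/2$, and so is the fourth if her answer decides the outcome. We never pay more than $1$. We fail only after refusals whose prices total $1$, which is impossible if the costs total at most $1$.

\section{An Optimal Deterministic Mechanism for a Known Target}\label{sec:target}

By Lemma~\ref{lem:account}, everything depends on bounding $\sigma_0$.

\subsection{The Key Lemma}

If our share is large, the opponent is strong. We let several copies of the opponent play against one another, and they cut $S$ into bad sets.

\begin{lemma}\label{lem:key}
Let $K\ge2$ be an integer. If $\sigma_0>1/K$, then $S$ can be partitioned into $K$ bad sets $A_1,\dots,A_K$ and a set $R$ with $|R|\le K-2$. Some of these sets may be empty.
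\end{lemma}
\begin{proof}
We distribute the sellers in order. After $t$ steps, the sets $A_1,\dots,A_K,R$ partition $\{s_1,\dots,s_t\}$. We also keep a set $L\subseteq\{1,\dots,K\}$ of {\em live} indices, with $|L|=K-|R|$. The invariants are:
\begin{enumerate}
\item[(a)] $\sigma(t,A_j)>0$ for every $j\in\{1,\dots,K\}$;
\item[(b)] $\sum_{j\in L}\sigma(t,A_j)>1$.
\end{enumerate}
Initially the sets $A_1,\dots,A_K,R$ are empty and every index is live, so both invariants hold.

Suppose they hold for some $t<r$. Let $\sigma_l,\sigma_l^-,\sigma_l^+,\Delta_l$ be the quantities at position $(t,A_l)$, and choose $j\in L$ with the smallest $\Delta_j$. By (\ref{eq:share}) and (b),
\begin{equation}\label{eq:step}
\sigma_j^++\sum_{l\in L\setminus\{j\}}\sigma_l^-
=\sum_{l\in L}(1+\Delta_l)\sigma_l-\Delta_j
\ge(1+\Delta_j)\sum_{l\in L}\sigma_l-\Delta_j>1 .
\end{equation}
If $\sigma_j^+>0$, add $s_{t+1}$ to $A_j$. If $\sigma_j^+=0$, add $s_{t+1}$ to $R$ and remove $j$ from $L$.

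In both cases, the left side of (\ref{eq:step}) is the new sum over the live indices, so (b) is preserved. A set $A_l$ that does not receive $s_{t+1}$ has new share $\sigma_l^-\ge\sigma_l>0$. A set that does receive it has positive share by construction. So (a) is preserved too.

At the end, (a) says that every $A_j$ is bad. Shares are at most $1$, so (b) gives $|L|\ge2$, and hence $|R|\le K-2$.
\end{proof}

\subsection{The Mechanism}

The mechanism has two public parameters: a target $T\ge0$ and an integer $k\ge1$. It will spend at most $B/k$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
{\bf Mechanism} $\Target(T,k)$
\begin{enumerate}
\item Let $S$ minimize $c(S)$ subject to $U(S)\ge T$, breaking ties by a fixed order on sets. If there is no such set, nobody wins.
\item Call $A\subseteq S$ good if $U(A)\ge\gamma$, where $\displaystyle\gamma=\frac{T-(k-1)u}{k+1}$.
\item Run the price rule on $S$, in order of index, with $M_0=(k+1)B/k$. Seller $i$ accepts her price $p_i$ if $c_i\le p_i$.
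\item The winners are the sellers who accept.
\end{enumerate}}}
\end{center}

\begin{lemma}\label{lem:target}
The rule $\Target(T,k)$ is monotone. On every input, the thresholds of its winners total at most $B/k$. If $\OPT(c)\ge T$, then its winners have utility at least $\gamma$.
\end{lemma}
\begin{proof}
We may assume $U(N)\ge T$, since otherwise nobody ever wins and $\OPT(c)<T$.

\emph{The share.} We claim that $\sigma_0\le1/(k+1)$ for every set $S$ with $U(S)\ge T$. If not, apply Lemma~\ref{lem:key} with $K=k+1$. Subadditivity gives
\[
T\le U(S)\le\sum_{j=1}^{k+1}U(A_j)+|R|\,u<(k+1)\gamma+(k-1)u=T,
\]
a contradiction.

\emph{Monotonicity.} Fix $c_{-i}$. Changing $c_i$ shifts the costs of all sets containing $i$ by the same amount, and does not affect the other sets. Hence all bids at which $i$ is selected in Step~1 lead to the same set $S$, and lowering such a bid keeps her selected.

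Her price $p_i$ depends only on $S$ and on the answers of earlier sellers, so it is the same for all these bids. She wins exactly when she is selected and $c_i\le p_i$. The rule is therefore monotone, and every winner has $t_i\le p_i$.

\emph{Budget.} By Lemma~\ref{lem:account}, the winners' thresholds total at most $\sigma_0M_0\le B/k$.

\emph{Utility.} If $\OPT(c)\ge T$, then $c(S)\le B$. Suppose the set of winners is bad. The set $S$ is good, because $U(S)\ge T\ge\gamma$, so at least one seller refused. Each seller who refuses has cost strictly above her price. Lemma~\ref{lem:account} now gives
\[
c(S)>(1-\sigma_0)M_0\ge\frac{k}{k+1}\cdot\frac{(k+1)B}{k}=B,
\]
a contradiction.
\end{proof}

For $k=1$ the term involving $u$ vanishes, and Fact~\ref{fact} gives our first result.

\begin{theorem}\label{thm:target}
For every monotone subadditive $U$ and every $T\ge0$, the mechanism $\Target(T,1)$ is deterministic, truthful, individually rational and budget feasible. It obtains utility at least $T/2$ whenever $\OPT\ge T$.
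\end{theorem}

\section{A Deterministic Mechanism for an Unknown Optimum}\label{sec:det}

A first attempt is to set $T=\OPT(c)$. The proof above then breaks down, because a seller can change the target, and a different target may give her a better price. Rounding $\OPT(c)$ to a grid does not help when $\OPT(c)$ is close to a grid point.

Instead, we let each seller win at any grid target that she could bring about by raising her bid. Only two targets are ever involved, so we pay for two runs.

Let $\OPT_{-i}$ be the optimum without seller $i$. It does not depend on $c_i$. Removing $i$ from an optimal set loses at most $u$, so
\begin{equation}\label{eq:lip}
\OPT(c)-u\le\OPT_{-i}\le\OPT(c).
\end{equation}

\begin{center}
\fbox{\parbox{0.92\textwidth}{
{\bf Mechanism} $\textsc{Two-Targets}(k)$
\begin{enumerate}
\item Let $\ell(c)=\lfloor\OPT(c)/u\rfloor$. For each seller $i$, let $\ell_i=\lfloor\OPT_{-i}/u\rfloor$.
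\item For each integer $j\ge0$, let $W_j(c)$ be the set of winners of $\Target(ju,k)$.
\item Seller $i$ wins if $i\in W_j(c)$ for some $j$ with $\ell_i\le j\le\ell(c)$.
\end{enumerate}}}
\end{center}

\begin{theorem}\label{thm:det}
For every monotone subadditive $U$ and every integer $k\ge1$, the mechanism $\textsc{Two-Targets}(k)$ is deterministic, truthful and individually rational. It pays at most $2B/k$, and it obtains utility at least
\[
\frac{\OPT-ku}{k+1}.
\]
In particular, for $k=2$ it is budget feasible and has ratio $(1-2\theta)/3$. For $k=1$ it pays at most $2B$ and has ratio $(1-\theta)/2$.
\end{theorem}
\begin{proof}
\emph{Monotonicity.} Suppose a winner $i$ lowers her bid. Then $\ell_i$ is unchanged and $\ell(c)$ does not decrease. By Lemma~\ref{lem:target}, she stays in every $W_j$ that contained her. So she still wins.

\emph{Payments.} Fix $c$ and write $\ell=\ell(c)$. Let $t_i^j$ be the threshold of $i$ in $\Target(ju,k)$. Take a winner $i$, and any bid $x\ge c_i$ with which she also wins. There is an index $j$ such that
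\[
\ell_i\le j\le\ell(x,c_{-i})\le\ell
\qquad\text{and}\qquad i\in W_j(x,c_{-i}).
\]
It follows that $x\le t_i^j$, and by monotonicity that $i\in W_j(c)$. By (\ref{eq:lip}) we have $\ell_i\ge\ell-1$, so $j\in\{\ell-1,\ell\}$.

Taking the supremum over $x$, her threshold satisfies
\[
t_i\le\max\{t_i^j: j\in\{\ell-1,\ell\},\ i\in W_j(c)\},
\]
where $W_{-1}=\emptyset$. In particular it is finite, so Fact~\ref{fact} applies. Summing over the winners and using Lemma~\ref{lem:target} twice,
\[
\sum_{i\in W}t_i\le\sum_{i\in W_{\ell-1}(c)}t_i^{\ell-1}+\sum_{i\in W_\ell(c)}t_i^{\ell}\le\frac{2B}{k}.
\]

\emph{Utility.} Since $\ell_i\le\ell$ for all $i$, every member of $W_\ell(c)$ wins. Also $\OPT-u<\ell u\le\OPT$. By Lemma~\ref{lem:target},
\[
U(W)\ge U(W_\ell(c))\ge\frac{\ell u-(k-1)u}{k+1}\ge\frac{\OPT-ku}{k+1}.\qedhere
\]
\end{proof}

\section{Ratio $1/2$ with High Probability}\label{sec:rand}

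The second run is needed only when the optimum is near a grid point. A coarser grid with a random offset makes this unlikely, and we can then give the whole budget to a single run.

Draw $\xi$ uniformly from $[0,1)$. The grid points are $u(j+\xi)^2$ for integers $j\ge0$. Let $g(x)$ be the largest grid point that is at most $x$, or $0$ if there is none. Call seller $i$ {\em settled} if $g(\OPT_{-i})=g(\OPT_{-i}+u)$.

In Mechanism \textsc{Random-Grid}, seller $i$ wins if she is settled and she wins in $\Target(g(\OPT_{-i}),1)$.

\begin{theorem}\label{thm:rand}
For every value of $\xi$, the mechanism \textsc{Random-Grid} is truthful, individually rational and budget feasible. If $\theta\le1$, then with probability at least $1-\sqrt{2\theta}$ it obtains utility at least $(1-2\sqrt\theta)\,\OPT/2$.
\end{theorem}
\begin{proof}
Neither the target of seller $i$ nor whether she is settled depends on $c_i$. So the rule is monotone, and a settled seller has the same threshold as in her run of \Target.

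Let $T=g(\OPT(c))$. By (\ref{eq:lip}), $\OPT(c)$ lies in $[\OPT_{-i},\OPT_{-i}+u]$, so every settled seller has target $T$. The winners are therefore among those of $\Target(T,1)$, and their payments total at most $B$.

If the interval $(\OPT-u,\OPT+u]$ contains no grid point, then every seller is settled, and the utility is at least $T/2$. The interval contains a grid point only if some $j+\xi$ lies in $(\sqrt{1/\theta-1},\sqrt{1/\theta+1}\,]$. The probability of this is at most the length of that interval, which is
\[
\frac{2}{\sqrt{1/\theta+1}+\sqrt{1/\theta-1}}\le\sqrt{2\theta}.
\]
Finally, $T\ge u(1/\sqrt\theta-1)^2\ge(1-2\sqrt\theta)\,\OPT$.
\end{proof}

\section{Impossibility Results}\label{sec:lb}

\paragraph{Proof Outline.} We use utilities that stay flat over a long range of team sizes. We then draw the costs at random so that all of $N$ is affordable, but a truthful mechanism cannot hire enough sellers to leave the flat range. The optimum is the same on all the profiles we use, so the bounds also apply to a mechanism that is told its value. As usual, mechanisms are assumed to be measurable.

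\paragraph{The Hardness Instance.} For an integer $m\ge1$ and a number $h>0$, let
\[
U_{m,h}(A)=\min_{j\in\{0,1,2,\dots\}}\Big(jm+\max\{0,\,|A|-jh\}\Big).
\]
This function is monotone. It is subadditive, because if $j$ and $j'$ attain the minima for $A$ and $A'$, we can use $j+j'$ for $A\cup A'$. Every singleton has utility $1$, and $U_{m,h}(A)\le m$ whenever $|A|\le h$.

\begin{lemma}\label{lem:hard}
Let $\beta>0$ and $\alpha>\beta(1-e^{-1/\beta})$, and let $n$ be large enough. Every deterministic, truthful, individually rational mechanism that always pays at most $\beta B$ hires at most $\alpha n$ sellers on some profile with $c(N)\le B$.
\end{lemma}
\begin{proof}
Let $q=e^{-1/\beta}$ and $\mu=1-q-q/\beta$. Then $\mu>0$ and $q+\beta\mu=\beta(1-q)<\alpha$. Choose $\epsilon\in(0,1)$ so that $\alpha'=q+\beta\mu/(1-\epsilon)$ is less than $\alpha$, and let $z=(1-\epsilon)B/(\mu n)$.

Draw the costs independently from the distribution function
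\[
F(x)=\frac{q}{1-x/z},\qquad 0\le x\le z(1-q).
\]
Its mean is $z\mu=(1-\epsilon)B/n$. By Chebyshev's inequality, $\Pr[c(N)>B]\to0$ as $n\to\infty$.

Fix $c_{-i}$, and let $\pi$ be the probability that $i$ wins. We claim that her expected payment is at least $z(\pi-q)$. This is clear if $\pi=0$. Otherwise the expected payment is at least $t_i\pi$, by Fact~\ref{fact}, which proves the claim if $t_i\ge z$. If $t_i<z$, then $\pi\le\Pr[c_i\le t_i]\le q/(1-t_i/z)$, which rearranges to $t_i\pi\ge z(\pi-q)$.

Averaging and summing over $i$ gives $\beta B\ge z(\E|W|-qn)$, that is, $\E|W|\le\alpha'n$. By Markov's inequality, $|W|\le\alpha n$ with probability at least $1-\alpha'/\alpha>0$. For large $n$, this event intersects the event $c(N)\le B$.
\end{proof}

\begin{theorem}\label{thm:lbdet}
Consider deterministic, truthful, individually rational mechanisms for subadditive utilities in large markets.
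\begin{enumerate}
\item For every constant $\beta$, no such mechanism that pays at most $\beta B$ has ratio above $1/2$.
\item No such mechanism that pays at most $B/2$ has ratio above $1/3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $m$, let $n$ be large, and use the utility $U_{m,\alpha n}$. If $\alpha$ satisfies the hypothesis of Lemma~\ref{lem:hard}, there is a profile on which $\OPT=U(N)$ and the mechanism obtains at most $m$.

For the first part, note that $\beta(1-e^{-1/\beta})<1$. So we can choose such an $\alpha$ in $(1/2,1)$, and then $U(N)=2m$ for large $n$.

For the second part, $(1-e^{-2})/2<0.45$. So we can take $\alpha=0.45$, and then $U(N)=3m$ for $n\ge10m$.

In both cases $\theta\le1/(2m)$, and $m$ is arbitrary.
\end{proof}

The first part shows that $\textsc{Two-Targets}(1)$ is optimal among deterministic mechanisms with an augmented budget. The second shows that each half-budget run inside $\textsc{Two-Targets}(2)$ is optimal.

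\begin{theorem}\label{thm:lbrand}
No randomized truthful, individually rational, budget-feasible mechanism has expected ratio above $1/2$ for subadditive utilities in large markets.
\end{theorem}
\begin{proof}
Fix $m$ and $\epsilon\in(0,1/2)$, and take $n\ge2m/\epsilon$. Use the utility $U_{m,n-m}$, for which $U(N)=2m$. Draw the costs independently and uniformly from $[0,\,2(1-\epsilon)B/n]$. Let $\mathcal G$ be the event that $(1-2\epsilon)B\le c(N)\le B$. Its probability tends to $1$ as $n\to\infty$.

Fix a deterministic mechanism in the support. Suppose that $\mathcal G$ holds and $|W|>n-m$. Then
\[
c(W)\ge c(N)-2mB/n\ge(1-3\epsilon)B.
\]
By Fact~\ref{fact} and budget feasibility, $\sum_{i\in W}(t_i-c_i)\le3\epsilon B$. Every term is nonnegative, so at most $n/4$ of them exceed $12\epsilon B/n$. As $m\le n/4$, at least $n/2$ sellers satisfy
\[
0\le t_i-c_i\le12\epsilon B/n.
\]

Now $t_i$ is independent of $c_i$, so each seller satisfies this condition with probability at most $12\epsilon$. Markov's inequality gives
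\[
\Pr\big[\mathcal G\text{ and }|W|>n-m\big]\le24\epsilon.
\]
For large $n$, the expected utility conditioned on $\mathcal G$ is therefore at most $m(1+25\epsilon)$.

The same bound holds after averaging over the mechanism's randomness. So on some profile in $\mathcal G$, where $\OPT=2m$, the expected ratio is at most $1/2+13\epsilon$. Since $m$ and $\epsilon$ are arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}

Adaptive posted prices from a bidding game obtain the optimal half of a subadditive utility with no randomness. What is hard for a deterministic mechanism is learning the value of the optimum from the sellers. In large markets this costs at most a factor two in the budget, or one random number.

Three questions remain open here. First, the best deterministic ratio within budget $B$ in large markets lies between $1/3$ and $1/2$, and we have not determined it. By Theorem~\ref{thm:lbdet}, it cannot be raised above $1/3$ by improving a single half-budget run. Second, without a target, our guarantees lose an additive term and so do not give the optimal ratio in small markets. Third, computing the shares takes exponential time, and we do not know an efficient deterministic substitute.

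\end{document}
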